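\documentclass[aps,preprint,tightenlines]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Second-Order Energy Density of the Dilute
Bose-Einstein Condensate with Large Scattering Length}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the 3-body problem that determines the energy density of a
dilute Bose-Einstein condensate at second order in $\sqrt{na^3}$ when the
scattering length $a$ is much larger than the range of the interaction.
The dominant part of the elastic 3-body coupling, previously known only
from numerical fits, is obtained analytically. We then go beyond the
zero-range limit and derive the corrections of first and second order in
the effective range $r_s$. The results hold for both signs of $a$ and
include losses to deep dimers. For $a>0$, the constant in the $na^3$
correction is $163.316+5.80\,r_s/a+0.10\,(r_s/a)^2$ plus an explicit
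oscillating term. In the zero-range limit, the real part of that term is
at most $0.4451$ in magnitude for every value of the 3-body parameter.
\end{abstract}

\maketitle

The energy density of a dilute Bose-Einstein condensate (BEC) can be
expanded in powers of $\sqrt{na^3}$, where $n$ is the number density and
$a$ is the S-wave scattering length. The first-order correction
\cite{LHY} and the logarithm at second order \cite{Wu} depend on the
interaction only through $a$. The constant that accompanies the logarithm
also depends on the elastic scattering of three atoms at zero energy
\cite{BN,Tan}. For a generic potential, it has to be found by solving the
3-body Schr\"odinger equation. If $|a|$ is much larger than the range
$\ell$ of the interaction, as it is near a Feshbach resonance, it becomes
a universal function of $a$ and Efimov's 3-body parameter
\cite{Efimov,BH}.

This function was first calculated by Braaten, Hammer, and Mehen
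\cite{BHM}, who solved an integral equation numerically in the limit
$\ell/a\to0$ and fitted the results. Mestrom {\it et al.}\ later refined
the fits \cite{Mestrom19}. The function consists of a constant and a
log-periodic term. The amplitude of the log-periodic term is tied to the
3-body recombination rate, which is known analytically
\cite{Macek,GME,MGE,Rem,Wang}. The constant, which for $a>0$ is about 100
times larger, is not determined by the loss rate. To our knowledge it has
been obtained only numerically. Range corrections have been calculated
for recombination and for the positions of Efimov features
\cite{HLP,JPP,JBPP}, while their effect on the elastic term has been
studied numerically for particular potentials \cite{Mestrom19,Mestrom20}.

In this letter, we calculate the complete function analytically and
extend it by two orders in $\ell/a$. We use Barnes integrals, which
Gogolin, Mora, and Egger \cite{GME,MGE} applied to the zero-energy wave
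function in order to obtain the recombination rate. The new steps are to
extract the elastic amplitude from a double pole of the integrand and to
solve the difference equation that arises when the effective range is
included. We also correct a matching constant in Ref.~\cite{BHM} that
affects the energy density.

In the zero-range limit, the 3-body sector is specified by $a$ and by the
negative scattering length $a_-$ at which an Efimov state reaches the
3-atom threshold. The latter is defined up to powers of
$e^{\pi/s_0}\approx22.7$, where $s_0=1.0062378$. It is related to the
parameter $\Lambda_*$ of Ref.~\cite{BHM} by
$\ln(|a_-|\Lambda_*)\approx1.37$. If there are deep dimers, losses to
them are described by an inelasticity parameter $\eta_*>0$ \cite{BH}.
Through second order in $\ell/a$, the only additional 2-body parameter is
the effective range $r_s$, defined by
$k\cot\delta=-1/a+r_sk^2/2+\dots$.

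We take the low-density expansion in the form derived by Tan \cite{Tan}:
\begin{equation}
{\cal E}=\frac{2\pi\hbar^2an^2}{m}\left\{1+\frac{128}{15\sqrt\pi}
\sqrt{na^3}+\left[8w\ln(na^3)+X\right]na^3+\dots\right\},
\label{Edens}
\end{equation}
where $w=4\pi/3-\sqrt3$ and
\begin{equation}
X=\frac{D}{12\pi a^4}+\frac{\pi r_s}{a}+118.499 .
\label{Xdef}
\end{equation}
The last term is a many-body constant that is the same for all
potentials. The 3-body scattering hypervolume $D$ is defined by the wave
function of three atoms at zero energy. We set $\hbar=m=1$ from now on.
Outside the range of the interaction, that wave function is the Fourier
transform of
\begin{equation}
(2\pi)^6\delta({\bf q}_1)\delta({\bf q}_2)
-2\,\frac{F({\bf q}_1)+F({\bf q}_2)+F({\bf q}_3)}{q_1^2+q_2^2+q_3^2},
\label{psi}
\end{equation}
where ${\bf q}_1+{\bf q}_2+{\bf q}_3=0$. The hypervolume appears in the
small-$q$ expansion \cite{Tan}
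\begin{equation}
F({\bf q})=4\pi a(2\pi)^3\delta({\bf q})-\frac{32\pi^2a^2}{q^2}
+\frac{16\pi^2wa^3}{q}+64\pi wa^4\ln(q|a|)+\frac{D}{3}+\dots .
\label{Fexp}
\end{equation}

We will show that
\begin{align}
D&=192\pi wa^4\left[c+\pi\coth(\pi s)\cot\theta\right]
&&(a<0),
\label{Dneg}\\
D&=192\pi wa^4\left[c+\frac{\pi\cos\theta}
{\sinh(\pi s)\,\sin(\theta+i\pi s)}\right]
&&(a>0),
\label{Dpos}
\end{align}
where, up to terms of third order in $\ell/a$,
\begin{align}
c&=c_0+c_1\,r_s/a+c_2\,(r_s/a)^2,
\nonumber\\
s&=s_0+s_1\,r_s/a+s_2\,(r_s/a)^2,
\label{params}\\
\theta&=s\ln|a/a_-|+i\eta_*+j_1\,\ell/a+j_2\,(\ell/a)^2 .
\nonumber
\end{align}
The coefficients $c_k$ and $s_k$ are universal. They are given exactly by
(\ref{c0}), (\ref{crange}), and (\ref{Delta}) below, and their values are
\begin{equation}
c_0=1.140157,\quad c_1=0.0675,\quad c_2=0.0025,\quad
s_1=0.3528,\quad s_2=0.277 .
\label{values}
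\end{equation}
All the dependence on short-distance 3-body physics is in the angle
$\theta$. The constants $j_1$ and $j_2$ are corrections to the 3-body
parameter, the first of which was identified in Ref.~\cite{JPP}. They are
real if there are no deep dimers.

The equation for $F$ follows from the 2-body boundary condition. At fixed
${\bf q}_1={\bf q}$, the wave function must be proportional to
$1/r_{23}+k\cot\delta$ as the separation $r_{23}$ goes to 0, with
$k^2=-3q^2/4$. Applying this condition to (\ref{psi}) gives the
Skorniakov--Ter-Martirosian equation \cite{STM} with an effective range:
\begin{equation}
\left(\frac1a-\frac{\sqrt3}{2}q+\frac38r_sq^2\right)F({\bf q})
+8\pi\int\frac{d^3p}{(2\pi)^3}\,
\frac{F({\bf p})}{p^2+q^2+{\bf p}\cdot{\bf q}}
=4\pi(2\pi)^3\delta({\bf q}).
\label{STM}
\end{equation}
We define $z=-\sqrt3\,qa/2$ and $\rho=r_s/(2a)$, and we substitute
$F=4\pi a(2\pi)^3\delta({\bf q})-32\pi^2a^2g(z)/q^2$. After the angular
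integration, (\ref{STM}) reduces to
\begin{equation}
(1+\rho z^2)\,g+z\,(1-K)\,g=1,
\qquad
Kg(z)=\frac{4}{\sqrt3\pi}\int_0^\infty\frac{dy}{y}\,
\ln\frac{1+y+y^2}{1-y+y^2}\;g(zy).
\label{geq}
\end{equation}
For $a<0$, $z$ is positive. For $a>0$, the requirement that the
atom-dimer wave be outgoing puts $z$ just above the negative real axis,
so $\arg z=\pi$.

The operator in (\ref{geq}) is diagonal on powers. For
$|{\rm Re}\,\nu|<1$,
\begin{equation}
(1-K)\,z^\nu=\lambda(\nu)\,z^\nu,
\qquad
\lambda(\nu)=1-\frac{8}{\sqrt3}\,
\frac{\sin(\pi\nu/6)}{\nu\cos(\pi\nu/2)} .
\label{lambda}
\end{equation}
The even function $\lambda$ has simple poles at the odd integers and
simple zeros at $\pm is_0$. Its other zeros are real and satisfy
$|\nu|\ge4$ \cite{MGE}. We will need
\begin{equation}
\lambda(0)=-\frac{w}{\sqrt3},
\qquad
\lambda(1+\nu)=\frac{8}{\sqrt3\pi}
\left[\frac1\nu+\frac{7\pi}{8\sqrt3}-1+O(\nu)\right].
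\label{lambdaexp}
\end{equation}

We begin with $\rho=0$. The function
\begin{equation}
\mu(t)=\lambda(it)\,\frac{t^2+1}{t^2-s_0^2}
\end{equation}
is positive for real $t$. In the strip $|{\rm Im}\,t|<3$ it has no zeros
or poles, and $\ln\mu=O(t^{-2})$ at large $|t|$. For
$0<{\rm Re}\,\nu<1$, we define
\begin{equation}
Q(\nu)=\frac{\Gamma(\nu+is_0)\Gamma(\nu-is_0)}
{\Gamma(\nu+1)\Gamma(\nu-1)}\;e^{h(\nu)},
\qquad
h(\nu)=\frac12\int_{-\infty}^\infty dt\,\ln\mu(t)\,\cot\pi(it-\nu).
\label{Q}
\end{equation}
Shifting the contour extends $h$ analytically to $-3<{\rm Re}\,\nu<4$,
and $h$ is bounded in closed substrips. The pole of the cotangent gives
$h(1+it)-h(it)=\ln\mu(t)$. Therefore $Q(\nu+1)=\lambda(\nu)Q(\nu)$, and
both $Q$ and $1/Q$ remain bounded as ${\rm Im}\,\nu\to\pm\infty$. For any
constant $b$, the function
\begin{equation}
M(\nu)=\frac{Q(\nu)}{Q'(0)}\,\frac{\pi}{\sin\pi\nu}\,
\left(\pi\cot\pi\nu+b\right)
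\label{M}
\end{equation}
then satisfies
\begin{equation}
M(\nu+1)=-\lambda(\nu)M(\nu)
\label{rec0}
\end{equation}
and is $O(e^{-\pi|{\rm Im}\,\nu|})$ far from the real axis. Since $Q$ has
simple zeros at 0 and 1, the only singularities of $M$ for
$-1<{\rm Re}\,\nu<3$ are simple poles at $\pm is_0$, $0$, and $1$, and a
double pole at 2. The residues at 0 and 1 are $1$ and $-\lambda(0)$.

A solution of (\ref{geq}) is
\begin{equation}
g(z)=1-\frac{1}{2\pi i}\int_{1/2-i\infty}^{1/2+i\infty}
d\nu\,M(\nu)\,z^\nu .
\label{Barnes}
\end{equation}
To verify this, apply $1+z(1-K)$ to each term. The first gives
$1+\lambda(0)z$. By (\ref{lambda}) and (\ref{rec0}), the second gives the
integral of $Mz^\nu/(2\pi i)$ along ${\rm Re}\,\nu=3/2$ minus that along
${\rm Re}\,\nu=1/2$. This difference is the residue at $\nu=1$, which is
$-\lambda(0)z$.

Every bounded solution for $z>0$ has this form. The difference $u$ of two
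such solutions satisfies $(1+z)u=zKu$. As $z\to0$, this implies $u=O(z)$
and then $u=O(z^2\ln z)$. The Mellin transform
$\hat u(\nu)=\int_0^\infty dz\,z^{-\nu-1}u(z)$ is thus analytic for
$0<{\rm Re}\,\nu<2$, is bounded for $1/2\le{\rm Re}\,\nu\le3/2$, and
satisfies (\ref{rec0}). It follows that $\hat u(\nu)\sin(\pi\nu)/Q(\nu)$
extends to an entire function of period 1 that grows no faster than
$e^{\pi|{\rm Im}\,\nu|}$. Such a function is constant, so $u$ amounts to
a change of $b$.

The case $a>0$ needs no separate solution. The logarithm in $K$ is
analytic for $|\arg y|<\pi/3$. By rotating the contour in
$(1+z)g=1+zKg$, we can continue a solution, together with its expansions
at small and large $z$, from one ray to the neighboring rays. Repeating
this step maps the bounded solutions for $z>0$ one-to-one onto the
solutions for $\arg z=\pi$ that are bounded away from the dimer pole at
$z=-1$.

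The hypervolume comes from the double pole. According to (\ref{rec0}),
$M(2+\nu)=\lambda(1+\nu)\lambda(\nu)M(\nu)$. Expanding (\ref{Q}) and
(\ref{M}), we find
\begin{equation}
M(\nu)=\frac1\nu+b+2\,{\rm Re}\,\psi(1+is_0)+2\gamma_E-1+h'(0)+O(\nu),
\label{Mexp}
\end{equation}
where $\psi$ is the digamma function and $\gamma_E$ is Euler's constant.
The derivative $h'(\nu)$ is the integral of $\ln\mu(t)$ with the weight
$(\pi/2)/\sin^2\pi(it-\nu)$, whose own integral is 1. We subtract
$\ln\mu(0)$ under the integral and let $\nu\to0$, which gives
\begin{equation}
h'(0)=\ln\mu(0)+I,
\qquad
I=\pi\int_0^\infty dt\,\frac{\ln[\mu(0)/\mu(t)]}{\sinh^2\pi t} .
\label{Idef}
\end{equation}
We now move the contour in (\ref{Barnes}) to ${\rm Re}\,\nu=5/2$ and use
(\ref{lambdaexp}):
\begin{equation}
g(z)=1+\frac{w}{\sqrt3}\,z-\frac{8w}{3\pi}\,z^2
\left[\ln\frac{2z}{\sqrt3}+c_0+b\right]+O(z^{5/2}),
\label{gsmall}
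\end{equation}
where
\begin{equation}
c_0=\frac{7\pi}{8\sqrt3}-2+2\gamma_E+2\,{\rm Re}\,\psi(1+is_0)
+\ln\frac{w}{2s_0^2}+I .
\label{c0}
\end{equation}
This reproduces all the singular terms in (\ref{Fexp}). The constant term
gives
\begin{equation}
D=192\pi wa^4\,(c_0+b+i\arg z).
\label{Db}
\end{equation}

The explicit terms in (\ref{c0}) add up to $1.1339516$, and the small
integral $I$ can be evaluated by hand. At
$t=\frac14,\frac34,\dots,\frac94$, the integrand in (\ref{Idef}) is
$3122.9$, $739.6$, $79.7$, $6.0$, and $0.4$ in units of $10^{-6}$. The
midpoint rule gives $0.0062025$. Its error is exponentially small in the
inverse step and is dominated by the poles at $t=\pm i$, whose residues
add $3.0\times10^{-6}$. Thus $I=0.0062055$ and $c_0=1.140157$.

The constant $b$ is fixed by the 3-body boundary condition. When the
contour in (\ref{Barnes}) is moved to the left, the pole at 0 cancels the
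1. What remains at large $z$ is $g\to A_+z^{is_0}+A_-z^{-is_0}$, where
$-A_\pm$ are the residues of $M$ at $\pm is_0$. Since $Q$ is real on the
real axis,
\begin{equation}
\frac{A_+}{A_-}=e^{i\chi}\,
\frac{b-i\pi\coth\pi s_0}{b+i\pi\coth\pi s_0},
\label{ratio}
\end{equation}
with a real phase $\chi$ that does not depend on $b$. The ratio of the
coefficients of $q^{\pm is_0}$ is set at short distances, so
$(-a)^{2is_0}A_+/A_-$ is independent of $a$. Without losses, the
homogeneous solution $b=\infty$ is the Efimov state at threshold, which
occurs at $a=a_-$. Losses multiply the ratio by $e^{2\eta_*}$ \cite{BH}.
These conditions give
\begin{equation}
b=\pi\coth(\pi s_0)\,\cot(\theta+is_0\arg z),
\qquad \theta=s_0\ln|a/a_-|+i\eta_* .
\label{b}
\end{equation}
Inserting (\ref{b}) into (\ref{Db}), we obtain (\ref{Dneg}) for
$\arg z=0$ and (\ref{Dpos}) for $\arg z=\pi$, with $c=c_0$ and $s=s_0$.

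We next include the effective range, treating it as usual as a
perturbation \cite{HLP,JPP}. The term of order $\rho^k$ in $g$ grows like
$z^{k\pm is_0}$, and the action of $K$ on these powers is defined by
continuing (\ref{lambda}) in $\nu$. This prescription drops only
polynomials in $q^2$ from (\ref{STM}), so the 2-body boundary condition
still holds away from the point where all three atoms coincide. At each
order, the solution is determined up to a solution of the homogeneous
equation with $\rho=0$. An unbounded homogeneous solution must grow with
a power $\nu\ge4$ at which $\lambda$ vanishes, and matching at
$q\sim1/\ell$ suppresses its coefficient by $(\ell/|a|)^\nu$. Through
second order, $b$ is therefore still the only free parameter.

The relation (\ref{rec0}) is now replaced by
\begin{equation}
M_\rho(\nu+1)+\lambda(\nu)M_\rho(\nu)+\rho\,M_\rho(\nu-1)=0 .
\label{rec}
\end{equation}
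We set $M_\rho=Me^{\Phi}$, $V(\nu)=\Phi(\nu+1)-\Phi(\nu)$, and
$U(\nu)=1/[\lambda(\nu)\lambda(\nu-1)]$. Then (\ref{rec}) becomes
$e^{V(\nu)}=1-\rho\,U(\nu)e^{-V(\nu-1)}$, which does not involve $b$.
Through second order,
\begin{equation}
V(\nu)=-\rho\,U(\nu)
-\rho^2\left[\tfrac12U(\nu)^2+U(\nu)U(\nu-1)\right].
\label{V}
\end{equation}
The only poles of $V$ off the real axis are at $k\pm is_0$ with
$k=0,1,2$. Let ${\cal C}$ be the line ${\rm Re}\,\nu=1/2$, deformed near
${\rm Im}\,\nu=\pm s_0$ so that it passes through $5/2\pm is_0$ and has
these poles on its left. For $\nu$ between ${\cal C}$ and ${\cal C}+1$,
we take
\begin{equation}
\Phi(\nu)=\frac{1}{2i}\int_{\cal C}d\nu'\,V(\nu')
\left[\cot\pi(\nu'-\nu)-\cot\pi\nu'\right].
\label{Phi}
\end{equation}
As with $h$, the pole of the cotangent produces the required difference
$V$. The function $\Phi$ is analytic from ${\cal C}$ to ${\cal C}+2$ and
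grows at most linearly with ${\rm Im}\,\nu$. Because $U(0)=U(1)=0$, it
vanishes at $\nu=0$, 1, and 2.

The solution of (\ref{geq}) through order $\rho^2$ is (\ref{Barnes}) with
$M_\rho$ in place of $M$ and with the contour ${\cal C}$. To see this,
apply $1+z(1-K)+\rho z^2$ and move the three resulting integrals to
${\cal C}+2$, where they cancel by (\ref{rec}). The poles crossed at
$\nu=1$ and 2 leave $-\lambda(0)z-\rho z^2$, while the first term of
(\ref{Barnes}) contributes $1+\lambda(0)z+\rho z^2$. In the expansion
(\ref{gsmall}), the only effect of the factor $e^\Phi$ is to replace
$c_0$ by $c=c_0+\Phi'(2)$. Using $\Phi'(2)=V'(1)+\Phi'(1)$ and
(\ref{lambdaexp}), we find
\begin{equation}
c=c_0+\frac{3\pi\rho}{8w}
+\frac{\pi}{2i}\int_{\cal C}d\nu\,\frac{V(\nu)}{\sin^2\pi\nu} .
\label{crange}
\end{equation}

It remains to impose the 3-body boundary condition on this solution. We
use (\ref{rec}) to eliminate $M_\rho(\nu\pm1)$ and $M_\rho(\nu\pm2)$.
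Through order $\rho^2$, the result is
\begin{equation}
\Delta(\nu)M_\rho(\nu)
=-\frac{M_\rho(\nu+3)}{\lambda(\nu+1)\lambda(\nu+2)-\rho},
\label{elim}
\end{equation}
where
\begin{equation}
\Delta(\nu)=\lambda(\nu)-\sum_\pm
\frac{\rho}{\lambda(\nu\pm1)-\rho/\lambda(\nu\pm2)} .
\label{Delta}
\end{equation}
The right side of (\ref{elim}) is regular at $\nu=\pm is_0$, because
$3\pm is_0$ lies between ${\cal C}$ and ${\cal C}+1$. The multiple poles
that perturbation theory generates at $\pm is_0$ are therefore the
expansion of simple poles at the nearby zeros of $\Delta$. Since $\Delta$
is even and is real on the imaginary axis, these zeros are at $\pm is$
with $s$ real. The equation $\Delta(is)=0$ defines the exponent in
(\ref{params}).

The residues at $\pm is$ depend on $b$ only through the factor
$\pi\cot\pi\nu+b$ in (\ref{M}). Hence (\ref{ratio}) holds with $s$ in
place of $s_0$ and with a phase $\chi$ that has an expansion in $\rho$.
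The poles displaced from $\pm is$ by integers multiply $q^{\pm is}$ by
series in $r_sq$ and $1/(qa)$ that are fixed by (\ref{rec}).
Short-distance physics again determines the ratio of the coefficients of
these two solutions. For a potential that varies smoothly through the
resonance, this ratio has an expansion in $\ell/a$. Absorbing both
expansions into $j_1$ and $j_2$, we recover (\ref{Db}) and (\ref{b}) with
$c$, $s$, and $\theta$ as in (\ref{params}). This completes the
derivation of (\ref{Dneg}) and (\ref{Dpos}).

The first-order coefficients involve the residue
$R=1/[\lambda'(is_0)\lambda(1+is_0)]=-0.404848+0.352846\,i$. Expanding
(\ref{Delta}) gives $s_1={\rm Im}\,R$. Straightening the contour in
(\ref{crange}) gives
\begin{equation}
c_1=\frac{3\pi}{16w}+\frac{\pi^2\,{\rm Re}\,R}{\sinh^2\pi s_0}
-\frac\pi2\int_0^\infty
\frac{dt}{|\lambda(\frac12+it)|^2\cosh^2\pi t} .
\label{c1}
\end{equation}
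The trapezoidal rule with step $\frac14$ suffices for the integral, since
its error is of order $e^{-4\pi}$. The three terms are $0.23977$,
$-0.02880$, and $-0.14343$. At second order, the poles at $1\pm is_0$ and
$2\pm is_0$ contribute $0.00865$ to $c_2$, and the straight contour
contributes $-0.00619$.

Our results can be checked against independent calculations. For $a<0$ and
$r_s=0$, Ref.~\cite{Mestrom19} found $1.140(2)$ for the constant in
(\ref{Dneg}) and $3.153(5)$ for the coefficient of the cotangent. The
exact values are $c_0=1.140157$ and the previously known
$\pi\coth\pi s_0=3.152895$ \cite{Wang}. For $a>0$ and $\eta_*=0$, the same
authors found that the real part of the bracket in (\ref{Dpos}) has the
minimum $1.1288(5)$ and varies by $0.0226(5)$. We obtain $1.128834$ and
$0.022646$. The imaginary part of (\ref{Dpos}) reproduces the exact
recombination rate of Refs.~\cite{Macek,GME,MGE}. At first order in
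$r_s$, the ratio $s_1/s_0=0.3507$ agrees with the exponent $0.351$ of the
running 3-body parameter in Ref.~\cite{JBPP}.

We now apply these results to the homogeneous condensate, for which
$a>0$. Inserting (\ref{Dpos}) into (\ref{Xdef}), we find that the
second-order constant in the energy density (\ref{Edens}) is
\begin{equation}
X=163.316+5.80\,\frac{r_s}{a}+0.10\left(\frac{r_s}{a}\right)^2
+\frac{16\pi w\cos\theta}{\sinh(\pi s)\,\sin(\theta+i\pi s)} .
\label{X}
\end{equation}
The last term is a M\"obius function of $e^{2i\theta}$. As $\theta$
ranges over the physical half-plane ${\rm Im}\,\theta\ge0$, it covers the
disk of radius $8\pi w/\sinh^2\pi s$ that touches the real axis from below
at the origin. In the zero-range limit this gives the sharp bounds
\begin{equation}
162.871\le{\rm Re}\,X\le163.761,
\qquad
-0.890\le{\rm Im}\,X\le0,
\end{equation}
to the digits shown, for all $a_-$ and $\eta_*$. The negative imaginary
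part describes the decay of the condensate by recombination. The term
linear in $r_s$ exceeds the radius of the disk once $r_s/a\gtrsim0.07$.
From then on, the effective range has a larger effect on the real part of
the energy than any choice of the 3-body parameter.

The hypervolume (\ref{Dpos}) is real only if $\cos\theta=0$, in which
case $D=192\pi wc\,a^4$. This suggests a comparison with hard spheres,
which have a real $D$ and $r_s=2a/3$. The three successive approximations
to $c$ give $D/a^4=1689.6$, $1756.3$, and $1757.9$, while Tan's numerical
value is $1761.5$ \cite{Tan}. Hard spheres do not satisfy $a\gg\ell$, so
this agreement is only a check of plausibility.

For $a<0$, the condensate can survive only in a trap, where the 3-body
interaction enters through a mean-field term $g_3n^3/36$. The coupling
constant defined by minimal subtraction at the scale $\kappa$ is written
in Ref.~\cite{BHM} as $g_3=1152\pi wa^4[\ln(\kappa|a|)+B]$, with
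$B=A-A_{\rm MS}$. The constant $A$ accompanies the logarithm in the
amputated amplitude $T(q)=-(1+z)F(q)/2$. For $r_s=0$ and either sign of
$a$, (\ref{Fexp}) gives
\begin{equation}
A=\frac{D}{192\pi wa^4}-\frac{\sqrt3\pi}{8} .
\end{equation}
With the value $A_{\rm MS}=-0.77268$ quoted in Ref.~\cite{BHM},
(\ref{Dneg}) becomes $B=1.2327+3.1529\cot\theta$, in agreement with the
fitted coefficients $1.23$ and $3.16$.

We do not, however, reproduce that value of $A_{\rm MS}$. It is obtained
by iterating (\ref{STM}) in $3-2\epsilon$ dimensions. Let $I_\alpha(q)$ be
the integral in (\ref{STM}) with $F=p^{-\alpha}$, and let
$L=\ln4\pi-\gamma_E$. To relative order $\epsilon$, Feynman parameters
give
\begin{align}
\tfrac{\sqrt3}{2}\,q&\;\longrightarrow\;
\tfrac{\sqrt3}{2}\,q^{1-2\epsilon}\,[1+\epsilon(L+2-\ln3)],
\nonumber\\
I_2&=\frac{q^{-1-2\epsilon}}{12}
\left[1+\epsilon\left(L+\tfrac3\pi\,{\rm Cl}_2(\tfrac{2\pi}{3})\right)
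\right],
\\
I_{1+2\epsilon}&=\frac{q^{-4\epsilon}}{8\pi^2\epsilon}
\left[1+\epsilon\left(L+6-2\ln2-\tfrac{2\pi}{\sqrt3}\right)\right],
\nonumber
\end{align}
where ${\rm Cl}_2$ is the Clausen function. The term of order $a^4$ in
$T$ is then $8\pi wa^4[1/\epsilon-4\ln(q/\kappa)-4A_{\rm MS}]$, with
\begin{equation}
A_{\rm MS}=-\frac L2-\frac32+\frac{\ln2}{2}+\frac{\pi}{2\sqrt3}
-\frac{4\,{\rm Cl}_2(2\pi/3)-\sqrt3\,(2-\ln3)}{4w}=-1.33997 .
\end{equation}
This value agrees with Tan's relation between $g_3$ and $D$ \cite{Tan}.
The coupling constant of the trapped condensate is therefore given by
\begin{equation}
B=1.79996+\pi\coth(\pi s_0)\cot\left(s_0\ln(a/a_-)+i\eta_*\right)
\qquad(a<0).
\end{equation}
The same shift resolves a discrepancy in the energy density. The
expression $X=8w(4.72+2B)$ of Refs.~\cite{BN,BHM} gives about 141 for
$B=1.23$. For $B=1.80$ it gives $163.5$, which is within $0.2\%$ of
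(\ref{X}).

We close with the limits of the calculation. It takes the many-body
expansion (\ref{Edens}) from Ref.~\cite{Tan}, and it requires both
$na^3\ll1$ and $\ell\ll|a|$. The next order in $\ell/a$ involves the
$k^4$ term in $k\cot\delta$, which adds one term to the difference
equation (\ref{rec}). The next order in $\sqrt{na^3}$ contains a 3-loop
many-body constant \cite{BHH}, which the 3-body problem does not
determine.

\end{document}
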